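\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Squares in spin${}^c$-cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Zl}{\mathbb{Z}_{(2)}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Osc}{\Omega^{Spin^c}_*}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abdallah and Salch which determines the mod $2$ spin$^c$-cobordism ring up to uniform $F$-isomorphism. Complex projective spaces and spin Milnor hypersurfaces generate a subring with the required presentation, and this subring consists of exactly those classes which become squares in unoriented cobordism. In particular it contains the square of every element. The proof is a calculation with characteristic numbers.
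\end{abstract}

\maketitle

\section{Introduction and summary of results}

\subsection{Spin$^c$ cobordism}
A spin$^c$ structure on an oriented manifold $M$ determines an integral lift $c\in H^2(M;\mathbb{Z})$ of $w_2(M)$. Complex manifolds carry such a structure with $c=c_1$, and spin manifolds carry one with $c=0$. Cobordism classes of closed spin$^c$ manifolds form a graded ring $\Osc$, whose additive structure has been known since the work of Anderson--Brown--Peterson \cite{ABP} and Stong \cite{StongBook}. Its products are harder to describe, because of the large ideal of $2$-torsion.

Abdallah and Salch \cite{AS} determined the mod $2$ reduction of this ring up to the following notion of equivalence, which is due to Quillen \cite{Quillen}.

\begin{definition}
A map $f\colon A\to B$ of commutative $\F$-algebras is a \emph{uniform $F$-isomorphism} if there is a single integer $n$ such that $a^{2^n}=0$ for all $a\in\ker f$ and $b^{2^n}\in f(A)$ for all $b\in B$.
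\end{definition}

\subsection{The mod $2$ spin$^c$-cobordism ring up to inseparable isogeny}
The purpose of this paper is to give a simpler proof of their result, \cite[Theorem C]{AS}. We prove it in the following form, with explicit generators.

\begin{mainthm}[Theorem \ref{main}]\label{thmA}
There is an injective map of graded $\F$-algebras
\begin{equation}\label{the map}
\frac{\F[\beta,\ y_{4i},\ Z_{4j-2} : i,j\geq 1,\ j \text{ not a power of } 2]}{(\beta Z_{4j-2})}
\longrightarrow \Osc\otimes_{\mathbb{Z}}\F
\end{equation}
which sends $\beta$ to $[\CP^1]$, sends $y_{4i}$ to $[\CP^{2i}]$, and sends $Z_{4j-2}$ to the class of a spin Milnor hypersurface of real dimension $4j-2$. An element lies in its image if and only if the underlying unoriented cobordism class is a square. Hence the image contains all squares, and \eqref{the map} is a uniform $F$-isomorphism with $n=1$.
\end{mainthm}

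Corollaries D and E of \cite{AS} follow.

\begin{maincor}[Corollary \ref{cor}]
The ring $\Osc/(2,\beta)$ is uniformly $F$-isomorphic to the polynomial algebra $\F[y_{4i},Z_{4j-2}]$, and the two rings have homeomorphic prime spectra. The map \eqref{the map} also induces a homeomorphism of prime spectra.
\end{maincor}

The idea of the proof is to show that the kernel of the forgetful map to unoriented cobordism lies in the subring generated by complex projective spaces. The image of \eqref{the map} then contains this kernel, so membership in the image can be tested in unoriented cobordism. There, the $y_{4i}$ and $Z_{4j-2}$ become the squares of a set of polynomial generators.

\subsection{Relation to earlier work}
The proof in \cite{AS} lifts the squares of Dold's manifolds \cite{Dold} to spin cobordism by a theorem of P.~G.~Anderson \cite{Anderson}. It adjoins lifts of the generators in Stong's theorem \cite[Proposition 14]{StongII} that $(\Osc/\text{torsion})\otimes\F$ is polynomial. It then identifies the resulting subring by an adic filtration and a freeness argument. Along the way it uses the splittings of both $MSpin$ and $MSpin^c$, and the Adams spectral sequence. That the subring contains all squares is asserted there without a separate argument.

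We keep from \cite{AS} the plan of exhibiting a subring which contains all squares, and the idea of finding the torsion generators among spin manifolds of dimension $2$ mod $4$. We need no filtration, no Dold manifolds, and no information about the spin cobordism groups. Nor do we assume Stong's polynomial theorem: it is reproved in Proposition \ref{splitting}. The one structural fact we quote about spin$^c$ cobordism is additive, namely that characteristic numbers detect it (Theorem \ref{detection}). This is a consequence of the splitting of $MSpin^c$ which \cite{AS} takes as its starting point.

The tools themselves are classical. The hypersurfaces in Lemma \ref{milnor}, and the comparison of their real and complex points, are Milnor's \cite{Milnor}. The $K$-theoretic characteristic numbers in Section \ref{mod torsion}, and their use in a triangularity argument, go back to Stong \cite{StongII} and Anderson--Brown--Peterson \cite{ABP}. What we add is the choice of generators and the resulting direct proof of Theorem \ref{thmA}. We do not revisit the computer calculations in degrees $\leq 33$ which also appear in \cite{AS}.

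\subsection{Conventions}
\begin{itemize}
\item Manifolds are smooth and closed, and characteristic classes are tangential.
\item We write $\Omega=\Osc\otimes\Zl$, so that $\Omega/2=\Osc\otimes\F$. We write $T$ for the torsion ideal of $\Omega$, and $\rho\colon\Omega\to\Omega^O_*$ for the forgetful ring map to unoriented cobordism.
\item A positive integer $n$ is \emph{non-dyadic} if $n+1$ is not a power of $2$. These are the numbers $2i$ with $i\geq1$ and the numbers $2j-1$ with $j$ not a power of $2$. The indices $i$ and $j$ in $y_{4i}$ and $Z_{4j-2}$ always have these ranges.
\item For a partition $\lambda$, we write $|\lambda|$ for the sum of its parts and $m_\lambda$ for the associated monomial symmetric polynomial.
\end{itemize}

\section{Preliminaries}

\subsection{Review of characteristic numbers}
We use the following three theorems, together with standard facts about characteristic classes from \cite{MS}. Write $s_n(w)$ for the $n$th power sum in the formal roots of the total Stiefel--Whitney class.

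\begin{theorem}[Thom \cite{Thom}; see also \cite{StongBook}]\label{thom}
\leavevmode
\begin{enumerate}
\item[(a)] Two manifolds are unorientedly cobordant if and only if they have the same Stiefel--Whitney numbers.
\item[(b)] Given, for each non-dyadic $n$, an $n$-manifold on which $s_n(w)$ evaluates nontrivially, $\Omega^O_*$ is the polynomial $\F$-algebra on the classes of these manifolds.
\item[(c)] In each degree, $\Omega\otimes\mathbb{Q}$ is dual to $H^*(BSpin^c;\mathbb{Q})=\mathbb{Q}[c,p_1,p_2,\dots]$, where $c$ has degree $2$ and $p_i$ has degree $4i$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Anderson--Brown--Peterson \cite{ABP}, Stong {\cite[p.~337]{StongBook}}]\label{detection}
A spin$^c$ cobordism class is determined by its rational characteristic numbers and its Stiefel--Whitney numbers. In particular, $\rho$ is injective on $T$.
\end{theorem}

\begin{theorem}[Atiyah--Hirzebruch \cite{AH}]\label{integrality}
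If $M$ is an even-dimensional spin$^c$ manifold and $E$ is a virtual complex vector bundle on $M$, then $\langle e^{c/2}\hat{A}(M)\ch(E),[M]\rangle$ is an integer.
\end{theorem}

\subsection{Review of Milnor's generators}
For each non-dyadic $n$, define a nonsingular $n$-dimensional variety $V_n$ as follows. If $n$ is even, let $V_n=\mathbb{P}^n$. If $n$ is odd, write $n+1=a+b$, where $a$ is the largest power of $2$ dividing $n+1$. Then $a$ and $b$ are even and $2\leq a<b$. Let $V_n$ be the hypersurface
\[ z_0z_0'+z_1z_1'+\dots+z_az_a'=0 \quad\text{in}\quad \mathbb{P}^a\times\mathbb{P}^b. \]
Let $X_n\in\Omega^O_n$ be the class of the manifold of real points $V_n(\mathbb{R})$.

\begin{lemma}[after Milnor \cite{Milnor}]\label{milnor}
We have $\Omega^O_*=\F[X_n : n\text{ non-dyadic}]$. The unoriented cobordism class of $V_n(\mathbb{C})$ is $X_n^2$. If $n$ is odd, then $V_n(\mathbb{C})$ admits a spin structure.
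\end{lemma}

\begin{proof}
Let $\xi$ and $\eta$ be the mod $2$ hyperplane classes, of degree $1$ over $\mathbb{R}$ and of degree $2$ over $\mathbb{C}$. Over either field, the hypersurface is Poincar\'e dual to $\xi+\eta$, and the total Stiefel--Whitney class of $V_n$ is
\[ (1+\xi)^{n+1}\quad (n\text{ even}),\qquad\qquad \frac{(1+\xi)^{a+1}(1+\eta)^{b+1}}{1+\xi+\eta}\quad (n\text{ odd}). \]
For odd $n$ this gives $w_2(V_n(\mathbb{C}))=a\xi+b\eta=0$, so $V_n(\mathbb{C})$ is spin.

For even $n$, the value of $s_n(w)$ on $V_n(\mathbb{R})$ is $n+1$, which is odd. For odd $n$ we have $\xi^n=\eta^n=0$, so $s_n(w)=(\xi+\eta)^n$, and its value is $\binom{a+b}{a}$. This is odd because $a$ is one of the powers of $2$ in the binary expansion of $a+b$. By Theorem \ref{thom}(b), the $X_n$ are polynomial generators.

Put $N=V_n(\mathbb{R})$. The formulas above are the same over both fields, so the number $w_{k_1}\cdots w_{k_r}[V_n(\mathbb{C})]$ equals $w_{k_1/2}\cdots w_{k_r/2}[N]$ if all the $k_l$ are even, and vanishes otherwise. The same holds for $N\times N$. Indeed, in the Whitney expansion of $w_{k_1}\cdots w_{k_r}[N\times N]$, interchanging the two factors cancels the terms in pairs, except for the term $(w_{k_1/2}\cdots w_{k_r/2}[N])^2$ when all the $k_l$ are even. Now apply Theorem \ref{thom}(a).
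\end{proof}

\begin{definition}
Define elements of $\Omega$ by
\[ \beta=[\CP^1],\qquad y_{4i}=[\CP^{2i}],\qquad Z_{4j-2}=[V_{2j-1}(\mathbb{C})]. \]
The projective spaces have the spin$^c$ structures given by their complex structures. The hypersurface $V_{2j-1}(\mathbb{C})$ has the one given by a \emph{spin} structure, so that $c=0$.
\end{definition}

Since $\CP^1=S^2$ bounds a ball, Lemma \ref{milnor} gives
\begin{equation}\label{rho values}
\rho(\beta)=0,\qquad \rho(y_{4i})=X_{2i}^2,\qquad \rho(Z_{4j-2})=X_{2j-1}^2 .
\end{equation}

\section{The spin$^c$-cobordism ring modulo torsion}\label{mod torsion}

Let $v,t_1,t_2,\dots$ be indeterminates, with $v$ in degree $2$ and $t_i$ in degree $4i$. For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$, put $t_\lambda=t_{\lambda_1}\cdots t_{\lambda_r}$. Let $s_\lambda(p)$ be the integral polynomial in the Pontryagin classes given by $m_\lambda(x_1^2,x_2^2,\dots)$, where $p=\prod_k(1+x_k^2)$.

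\begin{lemma}\label{genus}
There is a map of graded rings $\kappa\colon\Omega\to\Zl[v,t_1,t_2,\dots]$ such that $\kappa(\beta)=v$, $\kappa(Z_{4j-2})=0$, and, for every spin$^c$ manifold $M$,
\begin{equation}\label{leading}
\kappa(M)\equiv\sum_{4|\lambda|=\dim M}s_\lambda(p)[M]\;t_\lambda \pmod{v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ be zero in odd degrees. If $M$ has dimension $2d$, let $\pm x_1,\dots,\pm x_d$ be the formal Chern roots of $TM\otimes\mathbb{C}$, put $u_k=e^{x_k}+e^{-x_k}-2$, and define
\[ \kappa(M)=\sum_\lambda\big\langle e^{c/2}\hat{A}(M)\,m_\lambda(u_1,\dots,u_d),[M]\big\rangle\; v^{d-2|\lambda|}\,t_\lambda . \]
Since $u_k=x_k^2+\cdots$, the class $m_\lambda(u)$ is $s_\lambda(p)$ plus terms of degree greater than $4|\lambda|$. So only partitions with $2|\lambda|\leq d$ contribute, and \eqref{leading} holds. The total class
\[ \sum_\lambda e^{c/2}\hat{A}\,m_\lambda(u)\,t_\lambda=e^{c/2}\hat{A}\,\prod_k(1+t_1u_k+t_2u_k^2+\cdots) \]
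is stable, is multiplicative for Whitney sums, and lies in even cohomological degrees. Hence $\kappa$ is a map of graded rings to $\mathbb{Q}[v,t_1,t_2,\dots]$.

To see that the coefficients of $\kappa(M)$ are integers, compare powers of $z$ in
\[ \sum_r z^r\ch\Lambda^r(TM\otimes\mathbb{C})=\prod_k\big((1+z)^2+zu_k\big)=\sum_r z^r(1+z)^{2d-2r}e_r(u). \]
By induction on $r$, each elementary symmetric polynomial $e_r(u)$ is the Chern character of a virtual bundle. Hence so is $m_\lambda(u)$, which is an integral polynomial in the $e_r(u)$, and Theorem \ref{integrality} applies.

Finally, $\kappa(\CP^1)=\langle c/2,[\CP^1]\rangle v=v$. If $c=0$, then every class being evaluated lies in degrees divisible by $4$, so $\kappa(Z_{4j-2})=0$.
\end{proof}

Let $P\subseteq\Omega$ be the $\Zl$-subalgebra generated by $\beta$ and the $y_{4i}$.

\begin{proposition}[cf.\ Stong \cite{StongII}]\label{splitting}
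The algebra $P$ is polynomial on $\beta,y_4,y_8,\dots$, and $\kappa$ maps it isomorphically onto $\Zl[v,t_1,t_2,\dots]$. Furthermore $\ker\kappa=T$, so that $\Omega=P\oplus T$ additively.
\end{proposition}

\begin{proof}
Since $p(\CP^{2i})=(1+x^2)^{2i+1}$, with $x$ the hyperplane class, we have $s_{(i)}(p)[\CP^{2i}]=2i+1$. By \eqref{leading} and homogeneity,
\[ \kappa(y_{4i})=(2i+1)\,t_i+(\text{a polynomial in } v,t_1,\dots,t_{i-1}). \]
As $2i+1$ is a unit in $\Zl$, the elements $\kappa(\beta),\kappa(y_4),\kappa(y_8),\dots$ are polynomial generators of the target. This proves the first sentence, and shows that $\Omega=P\oplus\ker\kappa$. By Theorem \ref{thom}(c), $P$ and $\Omega$ have the same finite rank in each degree, so $\ker\kappa\subseteq T$. The reverse inclusion holds because the target of $\kappa$ is torsion-free.
\end{proof}

\begin{proposition}\label{kernel}
The kernel of $\rho$ is $2P+\beta P$. In particular, it is contained in $P$.
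\end{proposition}

\begin{proof}
Both $2$ and $\beta$ lie in $\ker\rho$. Conversely, let $r\in\ker\rho$ be homogeneous. Its Stiefel--Whitney numbers vanish, and $p_i$ reduces to $w_{2i}^2$ modulo $2$, so its Pontryagin numbers are divisible by $2$. By \eqref{leading}, $\kappa(r)$ lies in the ideal $(2,v)$. Write $r=q+\tau$ with $q\in P$ and $\tau\in T$. Then $\kappa(q)=\kappa(r)$, so $q\in 2P+\beta P$ by Proposition \ref{splitting}. It follows that $\rho(\tau)=0$, and so $\tau=0$ by Theorem \ref{detection}.
\end{proof}

\section{Mod $2$ spin$^c$-cobordism, up to uniform $F$-isomorphism}

It is no harder to prove Theorem \ref{thmA} before reducing modulo $2$. Let
\[ S=\Zl[\beta,\ y_{4i},\ Z_{4j-2}]\big/(2Z_{4j-2},\ \beta Z_{4j-2}), \]
where the generators are now regarded as indeterminates. Then $S/2$ is the source of \eqref{the map}.

\begin{theorem}\label{main}
Sending each generator to the cobordism class of the same name defines a map of graded rings $\varphi\colon S\to\Omega$. Both $\varphi$ and its reduction $S/2\to\Omega/2$ are injective, and
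\[ \varphi(S)=\{r\in\Omega : \rho(r)\text{ is a square in }\Omega^O_*\}. \]
Consequently the image of $S/2\to\Omega/2$ contains every square, and this map is a uniform $F$-isomorphism.
\end{theorem}

\begin{proof}
\emph{The relations hold.} Since $\rho$ is injective on the ideal $T$ and kills $2$ and $\beta$, we have $2T=\beta T=0$. The class $Z_{4j-2}$ lies in $\ker\kappa=T$. Hence $\varphi$ is well defined.

\emph{Injectivity.} Additively, $S=\Zl[\beta,y_{4i}]\oplus J$, where $J$ is the ideal generated by the $Z_{4j-2}$. An $\F$-basis of $J$ is given by the monomials in the $y_{4i}$ and $Z_{4j-2}$ which involve at least one $Z_{4j-2}$. By \eqref{rho values}, $\rho\varphi$ sends these to distinct monomials in the $X_n$, so $\varphi$ is injective on $J$. By Proposition \ref{splitting}, $\varphi$ is therefore the direct sum of an isomorphism $\Zl[\beta,y_{4i}]\to P$ and an injection of $\F$-vector spaces $J\to T$. Such a map is injective, and stays injective modulo $2$.

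\emph{The image.} By \eqref{rho values}, $\rho\varphi(S)=\F[X_n^2 : n\text{ non-dyadic}]$, which is the subring of all squares in $\Omega^O_*$. By Proposition \ref{kernel}, $\varphi(S)$ contains $\ker\rho$. Hence $\varphi(S)$ is the full preimage of the subring of squares. For any $r\in\Omega$ we have $\rho(r^2)=\rho(r)^2$, and so $r^2\in\varphi(S)$.
\end{proof}

\begin{corollary}\label{cor}
The map $\F[y_{4i},Z_{4j-2}]\to\Osc/(2,\beta)$ is injective and is a uniform $F$-isomorphism. Both this map and \eqref{the map} induce homeomorphisms of prime spectra.
\end{corollary}

\begin{proof}
By Proposition \ref{kernel}, $\rho$ identifies $\Osc/(2,\beta)$ with $\rho(\Omega)\subseteq\Omega^O_*$. By \eqref{rho values}, the first map is then the inclusion into $\rho(\Omega)$ of the subring of all squares in $\Omega^O_*$. So each of the two maps is an inclusion $A\subseteq B$ of commutative $\F$-algebras such that $b^2\in A$ for all $b\in B$. Squaring defines a ring map $B\to A$, and its composites with the inclusion are the Frobenius maps of $A$ and $B$. Frobenius induces the identity on prime spectra, so $\Spec B\to\Spec A$ is a homeomorphism.
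\end{proof}

\begin{remark}
The injection $J\to T$ in the proof of Theorem \ref{main} recovers, with our choice of generators, the nonunital subring of the $2$-torsion constructed in \cite[Theorem B]{AS}. The map \eqref{the map} is not surjective, since its source lies in even degrees while $\Omega^{Spin^c}_{29}$ has nonzero $2$-torsion (see \cite[Table 1]{AS}). So the value $n=1$ in Theorem \ref{thmA} cannot be lowered.
\end{remark}

\end{document}
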